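# Bidding Against Arbitrary Competitors in Repeated First-Price Auctions with Budgets

Claude

*Autonomous unpublished manuscript*

## Abstract

Sublinear-regret guarantees for budgeted bidding in first-price auctions typically assume that the highest competing bid is i.i.d. We remove this assumption. The competitors may adapt and collude, and are limited only by a total budget $C$. For every value distribution, we determine within $O(\log T)$ the payoff that a bidder with budget $B$ can secure over $T$ rounds. An explicit algorithm attains this payoff when winning bids are announced. A second algorithm attains it within $\widetilde O(\sqrt T)$ without knowing the value distribution, observing only whether it wins.

Two consequences follow for markets of value maximizers. First, the ordinary first-price auction lets every bidder secure a $1-1/e$ fraction of her ideal utility. This improves the previous factor $2-\sqrt2$ and is the best constant for any mechanism. Second, when $N$ bidders are symmetric, each can secure a $1/N$ share of the first-best welfare, so every equilibrium is nearly efficient.

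## 1 Introduction

Most display advertising is now sold through first-price auctions, and most advertisers have budgets. Wang, Yang, Deng and Kong (2023) showed how such an advertiser can achieve $\widetilde O(\sqrt T)$ regret when the highest competing bids are i.i.d. That assumption is a mean-field approximation. Actual competitors are bidding algorithms too, and they react to what they observe. If their bids are left completely unrestricted, however, sublinear regret is impossible (Balseiro and Gur, 2019; Immorlica et al., 2019).

One restriction does hold in any such market: competitors pay for what they win, and their money is finite. This paper asks how much a bidder can secure from that fact alone, and how she should bid to secure it.

**Our Results.** Let values be drawn from $F$ on $[0,1]$. Let the payoff be the value won minus $\nu$ times the amount paid. The case $\nu=1$ is the objective of Wang et al., and $\nu=0$ describes a value maximizer or an auction with artificial currency. Define

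$$
g(k)=\int_0^1\frac{1-F(z)^{k+1}}{k+1}\,dz,\qquad
V(B,C,T)=\sup_{0<A\le B}\big\{T\,g(C/A)-\nu A\big\}. \tag{1}
$$

For integer $k$, the number $g(k)$ is a $1/(k+1)$ share of the expected maximum of $k+1$ independent values. Thus a bidder who commits $A$ dollars against $C$ does as well as if she shared the items efficiently with $C/A$ copies of herself. We prove the following.

- The payoff she can secure is $V(B,C,T)\pm(2\ln T+4)$, for all $F,B,C,\nu$ (Theorems 3.2 and 3.3).
- She can secure $V-O(\sqrt T\ln^{3/2}T)$ with binary feedback and unknown $F$. The constant is universal (Theorem 3.5).
- She can keep the regret bound of an evenly paced no-regret algorithm under i.i.d. competition while securing $V(B,C+B,T)$, up to lower-order terms, against everything else (Theorem 3.6).
- For value maximizers with equal budgets, no mechanism offers a better guarantee than the first-price auction, whatever the value distribution (Theorem 4.1).

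There are two main obstacles.

1. Competitors can attack in two ways. They can outbid the bidder, or they can bid low and let her exhaust her budget. We find a bid function under which the two attacks are equally effective, and we rescale it each round according to the ratio of the remaining budgets.
2. With binary feedback, the competitors' remaining budget is hidden. The identity that balances the two attacks also yields an estimate of their spending, computed from the bidder's own values and losses.

### 1.1 Related Work

**Learning to bid.** Han et al. (2020) and Balseiro et al. (2019) obtained the optimal unconstrained rates under i.i.d. competition: $\widetilde\Theta(\sqrt T)$ with one-sided feedback and $\widetilde\Theta(T^{2/3})$ with binary feedback. Later work extends Wang et al. (2023) to return-on-spend constraints (Aggarwal et al., 2024; Deng et al., 2025), non-stationary values (Wang and Jiang, 2026) and contexts (Fu et al., 2026). All of these keep a stochastic model of the competition. For adversarial inputs, known guarantees are competitive ratios that deteriorate as the budget shrinks (Balseiro and Gur, 2019; Castiglioni et al., 2022). Fikioris, Sivan and Tardos (2026) study an optimizing bidder who faces a budgeted learner.

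**Robust guarantees with artificial currency.** The closest work concerns the case $\nu=0$. Gorokh et al. (2021) showed that a bidder can secure about half of her *ideal utility*, defined in Section 4. The same factor was later obtained in related mechanisms (Banerjee et al., 2023; Fikioris et al., 2025). Lin et al. (2025a) raised the first-price guarantee to $2-\sqrt2\approx0.586$ and showed that budget-independent strategies cannot exceed $0.6$. Lin et al. (2025b) reached $0.625$ with a different auction. The known upper bound for all mechanisms is $1-1/e\approx0.632$.

Csóka (2025), building on Csóka et al. (2024), obtains distribution-dependent guarantees of the same kind as ours from a purpose-built mechanism. That line of work also derives equilibrium and collusion-proofness from guarantees that add up to the optimum, as we do in Section 4. Our contribution is to show that the unmodified first-price auction provides the optimal guarantee, and to determine its value with real payments and limited feedback.

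**Ingredients.** When all values are equal and $\nu=0$, formula (1) gives the proportional share familiar from poorman bidding games (Lazarus et al., 1999; Avni et al., 2018). Our one-round bid function is, up to scale, the equilibrium bid of a first-price auction whose revenue is divided among the losers (McAfee and McMillan, 1992; see also Cramton et al., 1987).

## 2 Model and Benchmark

There are $T\ge2$ rounds. The bidder's values $v_t\in[0,1]$ are i.i.d. from a distribution $F$ with positive mean. We assume nothing else about $F$. The bidder starts with $B_1=B>0$, and her competitors jointly start with $C_1=C>0$.

In round $t$, the competitors choose their highest bid $d_t\in[0,C_t]$ and decide who wins a tie. They may know $F$, the bidder's algorithm and the entire past, including her earlier values. They do not see $v_t$ or her random draws in round $t$. The bidder sees $v_t$ and bids $b_t\in[0,B_t]$. Let $x_t\in\{0,1\}$ indicate that she wins. The winner pays its own bid, so

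$$
B_{t+1}=B_t-x_tb_t,\qquad C_{t+1}=C_t-(1-x_t)d_t .
$$

The bidder knows $T$, $B$ and $C$. An upper bound on the competitors' budget can serve as $C$.

**Information structure.** Under *full information* she observes $d_t$. Under *one-sided feedback* she observes the winning bid, which lets her compute $C_t$. Under *binary feedback* she observes only $x_t$.

**Bidding strategy and benchmark.** Fix $\nu\in[0,1]$. For a bidding strategy $\pi$ and a competitor strategy $\sigma$, let

$$
R(\pi,\sigma)=\mathbb E\sum_{t=1}^T x_t(v_t-\nu b_t).
$$

The benchmark is $\mathrm{Val}=\sup_\pi\inf_\sigma R(\pi,\sigma)$, where $\pi$ ranges over strategies that know $F$ and have full information.

**Notation.** Let $Q(s)=\inf\{z\in[0,1]:F(z)\ge s\}$ be the quantile function. We take quantile functions to be right-continuous at $0$ and equal to $1$ at arguments above $1$. With an independent uniform $\zeta_t\in[0,1]$, the *rank* of $v_t$ is

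$$
s_t=F(v_t^-)+\zeta_t\big(F(v_t)-F(v_t^-)\big). \tag{2}
$$

It is uniform on $[0,1]$, and $Q(s_t)=v_t$ almost surely. Since $Q(s)>z$ exactly when $s>F(z)$, we have $g(k)=\int_0^1Q(s)s^k\,ds$.

Set $V(0,C,T)=0$. The function $V$ is nonnegative, nondecreasing in $B$ and $T$, and nonincreasing in $C$. Restricting the supremum in (1) to $A\in I_B=[\min\{B,1\},B]$ lowers it by at most $1$.

## 3 Bidding Algorithms and Analysis

We first solve the game when $F$ is known and winning bids are announced, and then remove both requirements. Proofs are in the appendix.

### 3.1 One-sided Information Feedback

For $k\ge0$, define

$$
\varphi_k(s)=\int_0^1Q(su)\,u^k\,du,\qquad
D(k)=-g'(k)=\int_0^1Q(u)\,u^k\ln(1/u)\,du .
$$

**Lemma 3.1.** *The following hold for every quantile function $Q$ and every $k\ge0$.*

*(a) The function $\varphi_k$ is continuous and nondecreasing, with $\varphi_k(1)=g(k)$ and $0\le(k+1)\varphi_k\le Q$. For all $q\in[0,1]$,*

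$$
\int_0^q(Q-k\varphi_k)\,ds=q\,\varphi_k(q),\qquad
\int_q^1(Q-k\varphi_k)\,ds+q\,\varphi_k(q)=g(k). \tag{3}
$$

*(b) The function $g$ is convex and nonincreasing, and $g(k)^2/2\le D(k)\le1$.*

The second identity in (3) explains the algorithm. Suppose the bidder bids $k\varphi_k(s)$ and counts each dollar her competitors spend as a gain of $1/k$. If they bid $k\varphi_k(q)$, her expected surplus plus this gain equals $g(k)$, regardless of $q$. Algorithm 1 takes $k$ to be the ratio of the remaining budgets. It then scales the bid so that money is priced at its marginal value.

> **Algorithm 1 (known $F$, one-sided feedback).**
>
> 1. Choose the active budget $A_1\in I_B$ to maximize $Tg(C/A)-\nu A$.
> 2. In round $t<T$, set $n=T-t$ and $k=C_t/A_t$. Draw the rank $s_t$ and bid
> $$b_t=A_t\,\frac{\varphi_k(s_t)}{\varphi_k(s_t)+nD(k)}.$$
> 3. Update $A_{t+1}=A_t-x_tb_t$ and $C_{t+1}=C_t-(1-x_t)d_t$.
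> 4. Bid $0$ in round $T$.

Every bid is below $A_t$, so the budget is never exceeded.

**Theorem 3.2.** *Against every competitor strategy, Algorithm 1 earns at least $V(B,C,T)-2\ln T-4$. This also holds when $C=0$.*

The proof shows that the value won so far, plus $(T-t+1)\,g(C_t/A_t)$, is a submartingale up to an error of $2/(T-t)$ in round $t$.

**Matching bound.** The competitors can use the same bid function to prevent her from doing better.

**Theorem 3.3.** *There is a competitor strategy against which every bidding strategy, even one with full information, earns at most $V(B,C,T)+2\ln T+3$. Hence*

$$
|\mathrm{Val}-V(B,C,T)|\le2\ln T+4 .
$$

For example, uniform values and $\nu=0$ give $V=TB/(C+2B)$. If $v_t\equiv1$, $\nu=1$, $C\le T$ and $B$ is large, then $V=(\sqrt T-\sqrt C)^2$.

### 3.2 Binary Feedback and Unknown Values

Three quantities must now be estimated: the active budget, the bid function and the competitors' remaining budget. For the first, a short sample is enough, because the resulting loss is of second order.

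**Lemma 3.4.** *Let $\widehat g$ be computed from the empirical distribution of $t_0$ values, and let $A\in I_B$ maximize $T\widehat g(C/A)-\nu A$. Then*

$$
\mathbb E\big[Tg(C/A)-\nu A\big]\ge V(B,C,T)-1-T/t_0 .
$$

For the bid function, let $\widehat F_t$ be the empirical distribution of $v_1,\dots,v_{t-1}$, and let $\widehat Q_t$ be its quantile function. We use the optimistic estimate

$$
Q_t(s)=\widehat Q_t(s+\epsilon_t),\qquad \epsilon_t=\sqrt{\frac{\ln(2T^2)}{2(t-1)}},
$$

made right-continuous at $0$. Let $g_t$, $D_t$ and $\varphi_{t,k}$ be defined from $Q_t$ in the same way as $g$, $D$ and $\varphi_k$ are defined from $Q$.

For the competitors' budget we use the first identity in (3). It says that charging them $Q(s)-k\varphi_k(s)$ after each loss reproduces, on average, the least they could have paid. Algorithm 2 adds a safety margin to this estimate whenever the price level doubles.

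> **Algorithm 2 (unknown $F$, binary feedback).**
>
> 1. Bid $0$ for $t_0=\lceil\sqrt T\rceil$ rounds, and choose $A$ as in Lemma 3.4. Set $A_{t_0+1}=A$, $\widehat C=C$, $M=A/(2T)$ and $\Lambda=20\sqrt{T\ln T}$.
> 2. In each round $t_0<t<T$, with $n=T-t$:
>    - Compute $k=\widehat C/A_t$ and the price level $m=A_t/(nD_t(k))$.
>    - While $m>M$ and $g_t(k)>1/T$: double $M$, add $\Lambda M$ to $\widehat C$, and recompute $k$ and $m$.
>    - If $g_t(k)\le1/T$, bid $0$ in this round and all later rounds.
>    - Otherwise compute $\widehat s_t$ from (2) with $\widehat F_t$ in place of $F$, and set
>    $$b_t=A_t\frac{\varphi_{t,k}(\widehat s_t)}{\varphi_{t,k}(\widehat s_t)+nD_t(k)},\qquad Z_t=Q_t(\widehat s_t)-k\varphi_{t,k}(\widehat s_t).$$
>    - Bid $b_t$ and set $A_{t+1}=A_t-x_tb_t$. After a loss, replace $\widehat C$ by $\max\{0,\widehat C-mZ_t\}$.
> 3. Bid $0$ in round $T$.

**Theorem 3.5.** *Against every competitor strategy, Algorithm 2 earns at least $V(B,C,T)-O(\sqrt T\ln^{3/2}T)$. The constant does not depend on $F$, $B$, $C$ or $\nu$.*

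This does not conflict with the $\Omega(T^{2/3})$ lower bound for binary feedback, whose benchmark is the best response to a particular distribution of competing bids.

### 3.3 Keeping No Regret Under Stationary Competition

The algorithms above do not exploit weak competition. We now combine Algorithm 1 with a strategy that does. In this subsection $F$ is known, feedback is at least one-sided, and $\rho=B/T\le1$.

In a *stationary environment*, the $d_t$ are i.i.d. from a distribution $G$ on $[0,1]$, independent of the values. The competitors have no budget limit, and the bidder wins ties. Let $\mathrm{OPT}(G)$ be the best expected payoff per round of a randomized bid function whose expected cost is at most $\rho$.

Fix $\Delta\ge\sqrt{T\ln T}$. A budget-feasible strategy $\pi$ with bids in $[0,1]$ is *$\Delta$-steady* if the following holds in every stationary environment with probability at least $1-1/T$. For all $t$, its payoff over the first $t$ rounds is at least $t\,\mathrm{OPT}(G)-\Delta$, and its spending is at most $\rho t+\Delta$.

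Dual descent is the motivating example. The estimation and multiplier bounds that Wang et al. (2023) prove for their full-information algorithm hold on every prefix of rounds. With the maximal Azuma inequality, they give $\Delta=\widetilde O(\sqrt T)$ for $\nu=1$ and fixed $\rho$.

Let $R_t$ be the payoff earned before round $t$. The *guarded version* of $\pi$ follows $\pi$ until the first round $t$ in which $C_t\ge0$ and

$$
R_t+V\big((B_t-1)_+,C_t,T-t\big)<V(B,C+B,T)-5\Delta/\rho. \tag{4}
$$

It then runs Algorithm 1 on the remaining game, bidding $0$ if $B_t=0$ or if the tracked budget $C_t$ becomes negative.

**Theorem 3.6.** *Let $\pi$ be $\Delta$-steady. In every stationary environment, its guarded version coincides with $\pi$ with probability at least $1-2/T$. Against every competitor strategy with budget $C$, the guarded version earns at least*

$$
V(B,C+B,T)-5\Delta/\rho-2\ln T-5 .
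$$

For $\nu=0$, formula (1) gives $V(B,C+B,T)\ge\big(1-\tfrac{B}{C+2B}\big)V(B,C,T)$. A small bidder therefore gives up very little to hold both guarantees.

## 4 Markets of Budgeted Bidders

Consider $N\ge2$ bidders with $\nu=0$, whose values are independent across bidders and rounds. Bidder $i$ has distribution $F_i$, quantile function $Q_i$ and a share $\alpha_i\in(0,1)$ of the total budget. Ties are broken by a fixed or independently drawn priority order. Her *ideal utility*

$$
v_i^*=\int_{1-\alpha_i}^1Q_i(s)\,ds
$$

is her value per round from receiving her favorite $\alpha_i$ fraction of the items.

Let $\mathcal E$ be the additive loss of the algorithm used. It is $2\ln T+4$ for Algorithm 1 and $O(\sqrt T\ln^{3/2}T)$ for Algorithm 2.

**Theorem 4.1.**

*(a) Whatever the others do, a bidder $i$ who uses the algorithm earns at least*

$$
\big(1-(1-\alpha_i)^{1/\alpha_i}\big)Tv_i^*-\mathcal E\;\ge\;(1-1/e)\,Tv_i^*-\mathcal E .
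$$

*(b) Suppose all bidders have the same distribution and budget, and let $W^*=T\,\mathbb E\max_i v_i$ be the first-best welfare. A bidder who uses the algorithm earns at least $W^*/N-\mathcal E$, whatever the others do. No mechanism can guarantee every bidder more than $W^*/N$.*

*(c) In the setting of (b), if all bidders use the algorithm, no coalition can raise its total payoff by more than $N\mathcal E$ by deviating. Moreover, every $\eta$-Nash equilibrium of the repeated auction has welfare at least $W^*-N(\mathcal E+\eta)$.*

For Bernoulli$(1/N)$ values, $W^*/N$ equals $(1-(1-1/N)^N)\,Tv_i^*$. The factor in (a) is therefore optimal among all mechanisms for every $N$. Part (c) needs no large-market limit and no mean-field approximation.

## 5 Conclusion

We have determined the payoff that a budgeted bidder can secure in repeated first-price auctions against arbitrary budgeted competitors. She can learn to secure it from wins and losses alone. For value maximizers with equal budgets, this guarantee is the best that any mechanism can offer.

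The results require an upper bound on the competitors' budget, and they require that competitors cannot see the bidder's current value. The equilibrium statements cover symmetric value maximizers only. We do not know whether the $\widetilde O(\sqrt T)$ loss in Theorem 3.5 is necessary.

## A Missing Proofs in Section 3.1

Write $H_n=\sum_{j=1}^n1/j$, with $H_0=0$.

### A.1 Proof of Lemma 3.1

Monotonicity, continuity at $0$, the bounds on $\varphi_k$ and the value $\varphi_k(1)$ follow from the definition. For $s>0$,

$$
s^{k+1}\varphi_k(s)=\int_0^sQ(u)u^k\,du .
$$

Hence $\varphi_k$ is locally absolutely continuous on $(0,1]$, and almost everywhere

$$
s\varphi_k'(s)+(k+1)\varphi_k(s)=Q(s). \tag{5}
$$

Equivalently, $(s\varphi_k)'=Q-k\varphi_k$. Integrating gives (3).

Each map $k\mapsto s^k$ is convex and nonincreasing, so $g$ is too. Also $D(k)\le\int_0^1\ln(1/u)\,du=1$. Substituting $u=e^{-\tau}$ gives $g(k)=\int_0^\infty w(\tau)\,d\tau$ and $D(k)=\int_0^\infty\tau w(\tau)\,d\tau$, where $w(\tau)=Q(e^{-\tau})e^{-(k+1)\tau}\in[0,1]$. Among $[0,1]$-valued functions with integral $g(k)$, the indicator of $[0,g(k)]$ has the smallest first moment. Thus $D(k)\ge g(k)^2/2$. ∎

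### A.2 Proof of Theorem 3.2

Let $k_t=C_t/A_t$ and $\Phi_t=(T-t+1)g(k_t)$. Fix $t<T$, and condition on the past, on $d_t$ and on the tie rule. The rank $s=s_t$ is still uniform. Write $n=T-t$, $k=k_t$, $D=D(k)$ and $\varphi=\varphi_k$. By convexity,

$$
\Phi_{t+1}\ge ng(k)-nD\,(k_{t+1}-k). \tag{6}
$$

The bid is continuous and nondecreasing in $s$. So there is a threshold $q\in[0,1]$ such that the bidder loses when $s<q$ and wins when $s>q$. If $q>0$, then $d_t$ is at least her bid at rank $q$.

If she wins, then $k_{t+1}=k\big(1+\varphi(s)/(nD)\big)$, and (6) gives

$$
\Phi_{t+1}\ge ng(k)-k\varphi(s).
$$

If she loses, then $k-k_{t+1}=d_t/A_t\ge\varphi(q)/(\varphi(q)+nD)$. Since $\varphi(q)^2\le g(k)^2\le2D$,

$$
\frac{nD\,\varphi(q)}{\varphi(q)+nD}\ge\varphi(q)-\frac{\varphi(q)^2}{nD}\ge\varphi(q)-\frac2n. \tag{7}
$$

Thus $\Phi_{t+1}\ge ng(k)+\varphi(q)-2/n$ in this case.

Averaging over $s$ and applying (3),

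$$
\mathbb E[x_tv_t+\Phi_{t+1}]\ge ng(k)+\int_q^1(Q-k\varphi)\,ds+q\varphi(q)-\frac2n=\Phi_t-\frac2n .
$$

Sum over $t<T$ and use $\Phi_T\le1$. The expected value won is at least $Tg(C/A_1)-1-2H_{T-1}$. The total payment is at most $A_1$, and $Tg(C/A_1)-\nu A_1\ge V-1$. Finally, $H_{T-1}\le1+\ln T$. ∎

### A.3 Proof of Theorem 3.3

Define

$$
f(\alpha,p)=\alpha(1-p^{1/\alpha}),\qquad \psi(\alpha)=\int_0^1f(\alpha,F(z))\,dz ,
$$

so that $g(k)=\psi(1/(k+1))$. As a function of $\alpha$, $f$ is a perspective of the concave map $w\mapsto1-p^w$, and is therefore concave. Its derivative is

$$
\partial_\alpha f(\alpha,p)=1-a+a\ln a\in[0,1],\qquad a=p^{1/\alpha}. \tag{8}
$$

So $\psi$ is concave and nondecreasing.

Let $h(\kappa)=g(1/\kappa)=\psi(\kappa/(1+\kappa))$, with $h(0)=0$. Then $h$ is concave, and $h'(\kappa)=k^2D(k)>0$ for $k=1/\kappa$. This derivative is continuous and tends to $0$ as $\kappa\to\infty$. Also $h'(0+)=\lim_{k\to\infty}kg(k)=v_{\max}$, the top of the support of $F$. Put

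$$
W_n(y)=\sup_{\kappa\ge0}\{nh(\kappa)-\kappa y\}\ge0 .
$$

**Lemma A.1.** *With budget $y>0$ and $n\ge1$ rounds, the competitors can ensure*

$$
\mathbb E\sum_t x_t(v_t-b_t)\le W_n(y)+1+2H_{n-1},
$$

*even if the bidder has an unlimited budget.*

*Proof.* The case $n=1$ is immediate. Assume the claim for $n$, and suppose $n+1$ rounds remain. Let the bidder win ties. If $y\ge nv_{\max}$, the competitors bid $0$ once and $v_{\max}$ afterwards, which holds her to at most $1$.

Otherwise, choose $\kappa>0$ with $nh'(\kappa)=y$, and set $k=1/\kappa$ and $\varphi=\varphi_k$. Then $W_n(y)=nh(\kappa)-\kappa y$ and $y=nk^2D(k)$. The competitors draw $S\in[0,1]$ with $\Pr(S\le s)=s^k$ and bid

$$
d=\frac{y\beta}{y+\beta}<y,\qquad\text{where }\beta=k\varphi(S).
$$

By Lemma 3.1,

$$
0\le\beta-d\le\frac{\beta^2}{y}\le\frac{g(k)^2}{nD(k)}\le\frac2n. \tag{9}
$$

We first bound the continuation payoff when the competitors win. The tangent to $\psi$ at $\kappa/(1+\kappa)$ has slope $(1+\kappa)^2y/n$. So for every $\kappa'\ge0$,

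$$
nh(\kappa')\le nh(\kappa)+(1+\kappa)y-\frac{(1+\kappa)^2y}{1+\kappa'} .
$$

Subtract $\kappa'(y-d)$, and use

$$
\frac{(1+\kappa)^2y}{1+\kappa'}+(1+\kappa')(y-d)\ge2(1+\kappa)\sqrt{y(y-d)} .
$$

Taking the supremum over $\kappa'$ gives

$$
W_n(y-d)\le W_n(y)+2(1+\kappa)y\big(1-\sqrt{1-d/y}\big)-d .
$$

Now $\sqrt{1-d/y}=(1+\beta/y)^{-1/2}\ge1-\beta/(2y)$. With (9), this yields

$$
W_n(y-d)\le W_n(y)+(1+\kappa)\beta-d\le W_n(y)+\varphi(S)+\frac2n. \tag{10}
$$

Next fix the bidder's rank $s$ and her bid $b$. There is a threshold $p$ such that she wins when $S<p$ and loses when $S>p$. If $p>0$, then $b\ge k\varphi(p)-2/n$ by (9). By (10), her expected current payoff plus $W_n$ at the next budget is at most $W_n(y)+2/n+J_s(p)$, where

$$
J_s(p)=p^k\big(Q(s)-k\varphi(p)\big)+\int_p^1k\varphi(u)u^{k-1}\,du .
$$

By (5), $J_s'(p)=kp^{k-1}(Q(s)-Q(p))$ almost everywhere. Hence $J_s(p)\le J_s(s)$. By Fubini's theorem,

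$$
\int_0^1J_s(s)\,ds=g(k)-k\int_0^1s^k\varphi(s)\,ds+k\int_0^1u^k\varphi(u)\,du=h(\kappa).
$$

Since $W_n(y)+h(\kappa)\le W_{n+1}(y)$, the induction is complete. ∎

Now take any $\lambda>0$ with $\lambda\ge\nu$, and apply Lemma A.1 with all amounts of money multiplied by $\lambda$. The bidder pays at most $B$, so

$$
R(\pi,\sigma)\le(\lambda-\nu)B+W_T(\lambda C)+2\ln T+3 .
$$

Let $A^*$ maximize the concave function $Th(A/C)-\nu A$ on $[0,B]$.

- If $A^*<B$, then $\nu>0$, and $A^*$ is also a maximizer on $[0,\infty)$. Take $\lambda=\nu$. Then $W_T(\lambda C)=V$.
- If $A^*=B$, take $\lambda=Th'(B/C)/C\ge\nu$. Then $W_T(\lambda C)=Th(B/C)-\lambda B$, so $(\lambda-\nu)B+W_T(\lambda C)=V$.

Both cases give the claimed bound. ∎

## B Missing Proofs in Section 3.2

### B.1 Proof of Lemma 3.4

Use the variable $\alpha=A/(A+C)$ and the functions $f,\psi$ from A.3. The true objective is $T\psi(\alpha)-c(\alpha)$, where $c(\alpha)=\nu C\alpha/(1-\alpha)$ is convex. Let $\alpha^*$ and $\widehat\alpha$ be the true and empirical maximizers over the interval corresponding to $I_B$. Let $\widehat F$ be the empirical distribution and $\widehat\psi$ the corresponding version of $\psi$.

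First-order optimality and convexity of $c$ give $c(\alpha^*)-c(\widehat\alpha)\ge T\widehat\psi'(\widehat\alpha)(\alpha^*-\widehat\alpha)$. The loss from using $\widehat\alpha$ is therefore at most $T\int_0^1e(z)\,dz$, where

$$
e(z)=f(\alpha^*,p)-f(\widehat\alpha,p)-\partial_\alpha f(\widehat\alpha,\widehat p)\,(\alpha^*-\widehat\alpha),\qquad p=F(z),\quad\widehat p=\widehat F(z).
$$

If $p\in\{0,1\}$, then $\widehat p=p$ almost surely, and $e(z)\le0$ by concavity.

Otherwise, put $\ell=1/\widehat\alpha\ge1$ and $a=\widehat p^{\,\ell}$. Apply the inequality $e^u\ge a(1+u-\ln a)$ at $u=(\ln p)/\alpha^*$, reading its right side as $0$ when $a=0$. By (8),

$$
f(\alpha^*,p)\le\alpha^*\,\partial_\alpha f(\widehat\alpha,\widehat p)-a\ln p .
$$

Substituting into $e(z)$,

$$
e(z)\le K(p):=\frac1\ell\Big(p^\ell-a+a\ln\frac a{p^\ell}\Big).
$$

We have $K(\widehat p)=0$ and $K'(w)=(w^\ell-\widehat p^{\,\ell})/w$. By convexity of $w\mapsto w^\ell$,

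$$
0\le\frac{w^\ell-\widehat p^{\,\ell}}{w-\widehat p}\le\frac{1-w^\ell}{1-w}\le\frac1{1-w}.
$$

The Bernoulli divergence $\mathrm{kl}(\widehat p,w)$ has derivative $(w-\widehat p)/(w(1-w))$ in $w$. Integrating from $\widehat p$ to $p$ therefore gives

$$
K(p)\le\mathrm{kl}(\widehat p,p)\le\frac{(\widehat p-p)^2}{p(1-p)} .
$$

The last expression has expectation $1/t_0$. Restricting $A$ to $I_B$ costs at most $1$ more. ∎

### B.2 Proof of Theorem 3.5

Call a round *active* if the algorithm computes $Z_t$ in it. Call it *accurate* if $\|\widehat F_t-F\|_\infty\le\epsilon_t$. By the DKW inequality (Massart, 1990), all rounds after $t_0$ are accurate with probability at least $1-1/T$.

In an accurate round, write $\epsilon=\epsilon_t$, and couple the two ranks through the same $\zeta_t$. Then

$$
|\widehat s_t-s_t|\le\epsilon,\qquad Q(s)\le Q_t(s)\le Q(s+2\epsilon)\quad(s>0). \tag{11}
$$

In particular, $g\le g_t$ and $D\le D_t$. Also, for every monotone $w:[0,1]\to[0,1]$,

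$$
\Big|\mathbb E\,w(\widehat s_t)-\int_0^1w\Big|\le\epsilon. \tag{12}
$$

Here and below, one-round expectations are conditional on the past, on $d_t$ and on the tie rule. Lemma 3.1 applied to $Q_t$ gives $Z_t\in[0,1]$. Note also that $\sum_t\epsilon_t\le\sqrt{6T\ln T}$.

**Step 1: there are few doublings.** A doubling occurs only when $M<m$ and $g_t(k)>1/T$. In that case $D_t(k)>1/(2T^2)$, so $M<2AT^2$. Since $M$ starts at $A/(2T)$, there are at most $L=3+3\log_2T$ doublings. The initial price level is at least $A/T$, so at least one doubling precedes the first active round.

**Step 2: $\widehat C$ never underestimates $C_t$.** In an active round with price level $m_t$, define

$$
\xi_t=(1-x_t)\big(Z_t-\min\{d_t/m_t,1\}\big)\in[-1,1].
$$

Before truncation at $0$, the round lowers $\widehat C-C_t$ by at most $m_t\xi_t$.

Write $\varphi=\varphi_{t,k}$. The bidder loses exactly when $\widehat s_t$ lies in an initial interval $I$ with right endpoint $q$. If $I$ is nonempty, (7) gives $\min\{d_t/m_t,1\}\ge\varphi(q)-2/n$. By (3),

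$$
\int_I\big(Q_t-k\varphi-\varphi(q)\big)\,ds=0 .
$$

Each of $Q_t\mathbf 1_I$ and $k\varphi\mathbf 1_I$ is a difference of two monotone $[0,1]$-valued functions, and $\varphi(q)\mathbf 1_I$ is monotone. So (12) gives $\mathbb E\xi_t\le5\epsilon_t+2/n$ in an accurate round.

Let $M_j$ be the value of $M$ after the $j$-th doubling. In the active rounds with $M=M_j$, the weights $m_t/M_j$ are predictable and lie in $[0,1]$. Apply the maximal Azuma–Hoeffding inequality to the centered variables $(m_t/M_j)(\xi_t-\mathbb E\xi_t)$, and take a union bound over $j$. Outside an event of probability $1/T+L/T^2$, all rounds are accurate and every partial sum of $m_t\xi_t$ over the rounds with $M=M_j$ is at most

$$
M_j\Big(5\sqrt{6T\ln T}+2H_T+2\sqrt{T\ln T}\Big)\le\Lambda M_j .
$$

The $j$-th doubling added $\Lambda M_j$ to $\widehat C$. By induction over rounds, $\widehat C\ge C_t\ge0$ throughout, and the truncation at $0$ never takes effect.

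**Step 3: the slope estimate is accurate.** In an accurate round, let $\theta=D(k)/D_t(k)\in[0,1]$. We claim that

$$
(1-\theta)\,g(k)=O(\epsilon\ln T). \tag{13}
$$

Put $\delta=2\epsilon$. If $\delta\ge1/2$ or $g(k)\le\delta$, the left side is at most $2\delta$. Otherwise, (11) and the substitution $u=s+\delta$ give

$$
D_t(k)-D(k)\le\int_\delta^1Q(u)u^k\ln\frac u{u-\delta}\,du+2\delta^2 ,
$$

where $2\delta^2$ bounds the contribution of $s>1-\delta$.

The factor $Q(u)u^k$ is nondecreasing, and the logarithm is decreasing. The logarithm integrates to $-\delta\ln\delta-(1-\delta)\ln(1-\delta)\le\delta\ln(e/\delta)$. By Chebyshev's integral inequality, the integral above is at most $2g(k)\,\delta\ln(e/\delta)$.

Using $\delta<g(k)$ and $D_t(k)\ge g(k)^2/2$, we obtain

$$
(1-\theta)g(k)\le4\delta\big(1+\ln(e/\delta)\big).
$$

This proves (13), because $\epsilon\ge T^{-1/2}$.

**Step 4: the potential.** Work on the event from Step 2. Use the potential $(T-t+1)\,g(\widehat C/A_t)$, with the true function $g$.

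Consider a doubling from $M$ to $2M$. By convexity, it lowers the potential by at most

$$
(n+1)D(k)\,\frac{2\Lambda M}{A_t}\le\frac{4\Lambda M}{m}\le4\Lambda .
$$

Next consider an active round, and let $k'$ be the ratio $\widehat C/A_{t+1}$ at its end. After a win, $k'=k\big(1+\varphi(\widehat s_t)/(nD_t(k))\big)$. After a loss, $k'=k-Z_t/(nD_t(k))$. Convexity gives

$$
x_tv_t+ng(k')-ng(k)\ge x_t\big(v_t-\theta k\varphi(\widehat s_t)\big)+(1-x_t)\theta Z_t\ge\Xi_t,
$$

where

$$
\Xi_t=\theta Z_t-\big(Q_t(\widehat s_t)-v_t\big)_+\in[-1,1].
$$

The variable $\Xi_t$ is well defined in every accurate active round, whether or not the event of Step 2 holds. By (3) and (12), $\mathbb EZ_t\ge g(k)-2\epsilon$. By (11),

$$
\mathbb E\big(Q_t(\widehat s_t)-v_t\big)_+\le\int_0^1\big(Q(s+3\epsilon)-Q(s)\big)\,ds\le3\epsilon .
$$

Together with (13), these give $\mathbb E\,\Xi_t\ge g(k)-O(\epsilon_t\ln T)$. Apply Azuma's inequality over the accurate active rounds. With probability at least $1-1/T$,

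$$
\sum_t\big(\Xi_t-g(k_t)\big)\ge-O(\sqrt T\ln^{3/2}T),
$$

where $k_t$ is the ratio used in round $t$.

The potential starts at $(T-t_0)g(C/A)$. It is at most $1$ when the algorithm stops bidding or reaches round $T$. The doublings cost at most $4\Lambda L$ in total. Telescoping, with probability $1-O(1/T)$ the value won is at least

$$
Tg(C/A)-O(\sqrt T\ln^{3/2}T).
$$

The value won is always nonnegative, and the total payment never exceeds $A$. Taking expectations and applying Lemma 3.4 completes the proof. ∎

## C Missing Proofs in Sections 3.3 and 4

### C.1 Proof of Theorem 3.6

**Budgeted competitors.** Let $\tau$ be the switching round, with $\tau=T+1$ if there is no switch. If $\tau=1$, apply Theorem 3.2 directly. Otherwise, (4) failed in round $\tau-1$. One round of $\pi$ lowers the payoff and the budget by at most $1$ each, and it does not raise $C_t$. Hence

$$
R_\tau+V(B_\tau,C_\tau,T-\tau+1)\ge V(B,C+B,T)-5\Delta/\rho-1 .
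$$

Now apply Theorem 3.2 to the remaining game. If that game has at most one round or $B_\tau=0$, the bound of Theorem 3.2 holds trivially.

**Stationary competitors.** Let $\bar d=\mathbb E\,d_t$. We first show that

$$
\mathrm{OPT}(G)\ge g(\bar d/a)-\nu a\qquad\text{for all }0<a\le\rho. \tag{14}
$$

If $\bar d=0$, bidding $0$ wins every round. Otherwise, let $k=\bar d/a$. Bidding $0$ is strictly feasible, so Lagrangian duality applies. The supremum of the expected value won at expected cost at most $a$ equals

$$
\inf_{\lambda\ge0}\Big\{\lambda a+\sup_{b(\cdot)}\mathbb E\big[(v-\lambda b)\mathbf 1\{b\ge d\}\big]\Big\}.
$$

At $\lambda=0$ the expression in braces is $\mathbb Ev\ge g(k)$. For $\lambda>0$, consider the bid $k\varphi_k(s)/\lambda$. Given $d$, let $q$ be the winning threshold. By (3), the conditional expectation is $g(k)-q\varphi_k(q)\ge g(k)-\lambda d/k$. Averaging over $d$ gives at least $g(k)-\lambda a$. This proves (14).

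With probability at least $1-2/T$, the steadiness bounds hold for $\pi$, and $\sum_{j<t}d_j\ge(t-1)\bar d-\Delta$ for all $t$. The second statement follows from the maximal Hoeffding inequality. The bidder pays at least $d_j$ whenever she wins, so on this event

$$
(t-1)\bar d+C_t\le C+B+\Delta. \tag{15}
$$

Fix a round $t$ with $C_t\ge0$, and fix $0<A\le B$. Put $a=A/T$ and $k=(C+B)/A$. Write $D=D(k)$ and $X=g(k)+kD-\nu a$. Since $s^k(1+k\ln(1/s))\le1$, we have $g(k)+kD\le1$. Therefore $X\le1$ and $D/a=kDT/(C+B)\le1/\rho$.

By (14) and the tangent to $g$ at $k$,

$$
R_t\ge(t-1)\big(X-D\bar d/a\big)-\Delta .
$$

Let $n'=\big(T-t-(\Delta+1)/\rho\big)_+$. Steadiness gives $an'\le(B_t-1)_+$. Use the active budget $an'$ in (1), together with the same tangent. This gives

$$
V\big((B_t-1)_+,C_t,T-t\big)\ge n'X-DC_t/a ,
$$

which also holds when $n'=0$.

Add the last two inequalities, and use (15) and $D(C+B)/a=TkD$. The left side of (4) is at least

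$$
TX-1-\frac{\Delta+1}\rho-TkD-\frac\Delta\rho-\Delta\;\ge\;Tg(k)-\nu A-\frac{5\Delta}\rho .
$$

Taking the supremum over $A$ shows that (4) never holds on this event. ∎

### C.2 Proof of Theorem 4.1

For bidder $i$, the other bidders form a competitor as in Section 2, with budget ratio $C/B=1/\alpha_i-1$. Independence ensures that their bids and the tie rule do not depend on her current value.

**(a)** By Theorem 3.2 or 3.5, she earns at least

$$
T\int_0^1\alpha_i\big(1-F_i(z)^{1/\alpha_i}\big)\,dz-\mathcal E .
$$

The map $q\mapsto\alpha(1-(1-q)^{1/\alpha})$ is concave and nondecreasing on $[0,1]$, and it vanishes at $0$. It is therefore at least $(1-(1-\alpha)^{1/\alpha})\min\{\alpha,q\}$. Apply this with $q=1-F_i(z)$. The claim follows from $v_i^*=\int_0^1\min\{\alpha_i,1-F_i(z)\}\,dz$ and $(1-\alpha)^{1/\alpha}\le1/e$.

**(b)** Here $C/B=N-1$, and $Tg(N-1)=W^*/N$. Under any mechanism and any strategies, the expected payoffs sum to at most $W^*$. Hence no mechanism can guarantee every bidder more than $W^*/N$.

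**(c)** Suppose a coalition of size $j$ deviates. Each other bidder still earns at least $W^*/N-\mathcal E$, so the coalition earns at most $jW^*/N+(N-j)\mathcal E$. Without deviating, it earns at least $jW^*/N-j\mathcal E$. Its gain is therefore at most $N\mathcal E$.

In an $\eta$-Nash equilibrium, any bidder could switch to the algorithm, so each earns at least $W^*/N-\mathcal E-\eta$. Summing over bidders gives the welfare bound. ∎
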